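\documentclass[a4paper]{scrartcl}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\newcommand{\MR}{\mathcal{M}_{\Ric\geq 0}}

\title{On the rational topology of moduli spaces of metrics on products with tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Tuschmann and Wiemeler that the moduli space of
non-negatively Ricci curved metrics on $M\times T^n$, with $M$ closed and simply connected, has
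non-trivial higher rational cohomology and homotopy groups whenever it is non-empty.
The proof treats all $n\geq 5$ at once, and this is exactly the range in which the statement holds
for every $M$. It uses no structure theory for Ricci curvature, and the required cohomology class is
shown to be non-zero directly, by Stokes' theorem.
\end{abstract}

\section{Introduction}

Once a manifold is known to carry a metric with a given curvature property, one would like to know
how the isometry classes of such metrics fit together. For lower bounds on Ricci or sectional
curvature, the early answers concerned the number of components of this moduli space, see
\cite{KS}, \cite{DKT}. Tuschmann and Wiemeler \cite{TW} were the first to find higher rational
cohomology and homotopy. We give a simpler proof of their main theorem, in the following form.

\begin{theorem}\label{main}
Suppose that the closed simply connected manifold $M$ carries a metric with $\Ric\geq 0$.
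Then for every $n\geq 5$
\[
H^5(\MR(M\times T^n);\Q)\neq 0\qquad\text{and}\qquad \pi_5(\MR(M\times T^n))\otimes\Q\neq 0,
\]
where the base point is a product metric.
\end{theorem}

\begin{remark}\label{range}
The original statement \cite[Theorem 1.1]{TW} is for $n\geq4$, $n\neq 8,9,10$. Its case $n=4$
is false in general: it fails when $M$ is a point, as we check in Proposition~\ref{four}.
We make no claim for $n=4$ and $\dim M>0$, where the argument of \cite{TW} gives nothing either.
The range $n\geq 5$ is not new. It is the one that Farrell and Jiang \cite{FJ} quote from
a correction to \cite{TW}.
\end{remark}

We keep the plan of \cite{TW}: retract the moduli space onto the space $X_n$ of flat $n$-tori,
show that $X_n$ is simply connected and has a rational cohomology class, and apply the Hurewicz
theorem. The two substantial steps are done differently.

The retraction in \cite{TW} comes from the Cheeger--Gromoll splitting theorem, and its continuity from
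the convergence of lines and an interchange of Gromov--Hausdorff limits. The related maps of Mondino and
Navarro \cite{MN} for RCD spaces and of Farrell and Jiang \cite{FJ} for non-positive curvature also rest on
splittings of the universal cover. We use instead the $L^2$ scalar product on $H^1$, which underlies the
classical Jacobi or Albanese torus (see \cite[\S4]{BK}). It exists for every metric. Its continuity
is an immediate bi-Lipschitz estimate, like the one for translation lengths in \cite{FJ}.

The cohomology of $X_n$ is taken in \cite{TW} from the computer calculations \cite{EGS} for $n=5,6,7$,
and from Borel's theorem \cite{Bo74} and homological stability for $n\geq 11$. We use none of these, and
prove directly that Borel's form $\tr((q^{-1}dq)^5)$ is not exact on $X_n$ for $n\geq5$.
This fact is a case of a result announced by Lee \cite{Lee} and proved by Franke \cite{Fr} with automorphic
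forms and by Brown \cite{Br} with iterated blow-ups of Vorono\"i cells. The idea of pairing the form with
an invariant form of complementary degree which is exact near infinity comes from their work.
Our contribution here is an elementary way to carry it out, based on a parity count in graphs with five
vertices. It needs no compactification, and from reduction theory only Mahler's criterion and the
finiteness of the volume.

Section~\ref{prelim} contains notation and preliminary lemmas. The retraction is constructed in
Section~\ref{products}. In Section~\ref{cohomology} we detect the cohomology class and conclude.

\section{Moduli spaces, invariant forms and lattices}\label{prelim}

\subsection{Moduli spaces of metrics and of scalar products}

\begin{definition}
\begin{enumerate}
\item For a closed manifold $E$, let $\MR(E)$ be the quotient, by all diffeomorphisms of $E$, of the
space of smooth metrics with $\Ric\geq0$ in the $C^\infty$-topology.
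\item Let $P_n$ be the convex cone of positive definite symmetric $n\times n$ matrices $q$, also viewed as
quadratic forms $q(v)=v^\top qv$. The group $GL_n(\R)$ acts on it by $q\cdot\gamma=\gamma^\top q\gamma$.
Put $X_n=P_n/GL_n(\Z)$.
\end{enumerate}
\end{definition}

The action of $GL_n(\Z)$ is proper. Hence $X_n$ has the rational homology of the group $GL_n(\Z)$,
and $H^*(X_n;\R)$ is the cohomology of the complex of $GL_n(\Z)$-invariant differential forms on $P_n$
(de Rham's theorem for orbifolds \cite{Sa}). The first lemma is proved essentially as in \cite{TW}.

\begin{lemma}\label{pi1}
$X_n$ is simply connected.
\end{lemma}

\begin{proof}
If a discrete group acts properly on a simply connected manifold, the fundamental group of the orbit space is
the quotient of the group by the subgroup generated by the elements with a fixed point \cite{Ar}.
An involution $\gamma$ fixes $I+\gamma^\top\gamma\in P_n$, so it suffices that involutions generate $GL_n(\Z)$.
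This group is generated by the diagonal sign matrices $\varepsilon$ and the elementary matrices $e_{jk}$.
If $\varepsilon_j=-\varepsilon_k$, then $e_{jk}=(e_{jk}\varepsilon)\varepsilon$ is a product of two involutions.
\end{proof}

\subsection{Invariant forms}

Let $S=\{q\in P_5:\det q=1\}$. This is a $14$-dimensional homogeneous space of $SL_5(\R)$, with the invariant
Riemannian metric $|\dot q|^2=\tr((q^{-1}\dot q)^2)$. We call a form on $P_n$ or $S$ \emph{invariant} if it is
preserved by $GL_n(\R)$ or $SL_5(\R)$, respectively. As \'E.~Cartan observed, invariant forms are closed:
the map $q\mapsto q^{-1}$ multiplies invariant $k$-forms by $(-1)^k$ and commutes with $d$.
The form that interests us is the invariant $5$-form
\[
\omega_n=\tr\big((q^{-1}dq)^5\big)\quad\text{on }P_n,\qquad\text{and we put}\quad \omega=\omega_5|_S .
\]

On $S$, write locally $q=B^\top B$ with $B\in SL_5(\R)$ depending smoothly on $q$, and set
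\begin{equation}\label{theta}
\theta=(B^{-1})^\top\,dq\,B^{-1}=u+u^\top,\qquad\text{where } u=dB\,B^{-1}.
\end{equation}
This is a traceless symmetric matrix of $1$-forms, each of norm at most one. It translates tangent vectors to
the point $I$. So an invariant form is a linear combination of wedge products of
$\theta_{11},\dots,\theta_{44}$ and the $\theta_{jk}$ with $j<k$, with constant coefficients that do not depend on $B$.
We call the products with non-zero coefficient its \emph{monomials}.

\begin{lemma}\label{nonzero}
$\omega\neq0$.
\end{lemma}

\begin{proof}
At $I$ we have $\omega=\sum\theta_{i_1i_2}\theta_{i_2i_3}\cdots\theta_{i_5i_1}$, omitting wedge signs.
Restrict to tangent vectors supported in the upper left $3\times3$ block, and write $x_i=\theta_{ii}$,
$a=\theta_{12}$, $b=\theta_{23}$, $c=\theta_{31}$. Since $x_1+x_2+x_3=0$, a non-zero term consists of
$a,b,c$ and two of the $x_i$. The ten terms with a given pair of $x_i$ differ by cyclic shifts and reversal,
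which are even permutations of five letters. So the restriction is
\[
10\,(x_1ax_2bc+x_2bx_3ca+x_3cx_1ab)=-30\,x_1x_2abc\neq0.\qedhere
\]
\end{proof}

\begin{lemma}\label{parity}
For each $i\in\{1,2,3,4\}$, every monomial of an invariant $9$-form on $S$ has a factor $\theta_{jk}$ with $j\leq i<k$.
\end{lemma}

\begin{proof}
Regard the off-diagonal factors of the monomial as the edges of a simple graph on $\{1,\dots,5\}$.
There are at most four diagonal factors, hence at least five edges. A diagonal sign matrix $\varepsilon$
preserves the form, because one of $\pm\varepsilon$ lies in $SL_5(\R)$, and at $I$ it multiplies
$\theta_{jk}$ by $\varepsilon_j\varepsilon_k$. Therefore every vertex has even degree.

Suppose that no edge joins $\{1,\dots,i\}$ to its complement. If the two parts have sizes $2$ and $3$,
there are at most $1+3$ edges. If they have sizes $1$ and $4$, the four vertices have degree at most two,
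so again there are at most four edges. This is a contradiction.
\end{proof}

\subsection{Successive minima}\label{minima}

For $q\in S$, let $\lambda_i(q)$ be the least $r$ such that $\Z^5$ contains $i$ linearly independent vectors
with $q(v)\leq r$. Let $\Gamma$ be the kernel of $SL_5(\Z)\to SL_5(\Z/3)$, which is torsion-free. Then
$Y=S/\Gamma$ is a complete oriented Riemannian manifold, and we identify $\Gamma$-invariant objects on $S$ with
objects on $Y$. We use two classical facts \cite[\S1]{Bo69}: $Y$ has finite volume (Minkowski), and
$\{\lambda_1\geq c\}\subset Y$ is compact for every $c>0$ (Mahler).

For $v\neq 0$ the function $q\mapsto\log q(v)$ is $1$-Lipschitz on $S$. So the gaps
$\delta_i=\log(\lambda_{i+1}/\lambda_i)\geq 0$, $1\leq i\leq4$, are $2$-Lipschitz. Hadamard's inequality gives
$\lambda_5^5\geq\det q=1$. Hence $\lambda_1\geq e^{-20}$ on
\[
K=\{\delta_1,\dots,\delta_4\leq5\}\subset Y,
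\]
and $K$ is compact.

Where $\delta_i(q)>0$, the vectors $v\in\Z^5$ with $q(v)<\lambda_{i+1}(q)$ span an $i$-dimensional subspace
$W_i(q)\subset\R^5$. It is locally constant in $q$, since a basis of such vectors still satisfies the strict inequality
nearby. The subspaces $W_i(q)$ which are defined at a given $q$ are nested.

Finally, we need cut-off functions. Fix a smooth kernel $\kappa(x,y)\geq0$ on $S\times S$ which depends only on
the distance $d(x,y)$, vanishes for $d(x,y)\geq1$, and has $\int_S\kappa(x,y)\,dy=1$. The \emph{smoothing} of an
open set $U\subset Y$ with preimage $\tilde U\subset S$ is the function $x\mapsto\int_{\tilde U}\kappa(x,y)\,dy$.
It is a smooth function $Y\to[0,1]$, and its differential is bounded independently of $U$.
It equals $1$ at $x$ if the unit ball about $x$ lies in $U$, and $0$ if that ball misses $U$.

\section{Metrics on products with a torus}\label{products}

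\begin{theorem}\label{retract}
Let $(M,h)$ be closed and simply connected with $\Ric\geq0$, and let $n\geq1$. Then there are continuous maps
\[
X_n\xrightarrow{\ s\ }\MR(M\times T^n)\xrightarrow{\ r\ }X_n\qquad\text{with } r\circ s=\mathrm{id}.
\]
\end{theorem}

\begin{proof}
Let $E=M\times\R^n/\Z^n$ and $m=\dim E$. Sending $a\in\R^n$ to the class of $\alpha_a=\sum a_i\,dx_i$
identifies $\R^n$ with $H^1(E;\R)$, and $\Z^n$ with the integral classes. For any metric $g$ on $E$ put
\[
Q_g(a)=\inf_{f\in C^\infty(E)}\ \frac1{\vol(E,g)}\int_E|\alpha_a+df|_g^2\,d\!\vol_g .
\]
Up to the volume factor, this is the squared $L^2$-distance from $\alpha_a$ to the linear subspace of exact forms.
So $Q_g$ is a quadratic form. Comparing integrands and volumes shows that, for $c\geq1$,
\begin{equation}\label{lip}
c^{-1}g\leq g'\leq cg\quad\Longrightarrow\quad c^{-m-1}Q_g\leq Q_{g'}\leq c^{m+1}Q_g .
\end{equation}

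For $q\in P_n$, the product metric $g_q=h+\sum(q^{-1})_{ij}\,dx_i\,dx_j$ has $\Ric\geq0$. For this metric $\alpha_a$ is
parallel, hence $L^2$-orthogonal to the exact forms, and $|\alpha_a|^2=q(a)$. Thus $Q_{g_q}=q$.
As $E$ is compact, \eqref{lip} now shows that $Q_g$ is positive definite for every $g$, and that $g\mapsto Q_g\in P_n$ is
continuous, even in the $C^0$-topology.

A diffeomorphism $\Phi$ of $E$ acts on $H^1(E;\R)$ by an element of $GL_n(\Z)$, and $Q_{\Phi^*g}(\Phi^*a)=Q_g(a)$.
Conversely, for $\gamma\in GL_n(\Z)$ the metric $g_{q\cdot\gamma}$ is the pull-back of $g_q$ by
$\mathrm{id}_M\times(\gamma^\top)^{-1}$. So $r[g]=[Q_g]$ and $s[q]=[g_q]$ are well defined and continuous,
and $r\circ s=\mathrm{id}$.
\end{proof}

\begin{remark}
The curvature condition was used only to know that the metrics $g_q$ satisfy it. So Theorems \ref{retract} and \ref{main} hold as well with
$\Ric\geq0$ replaced throughout by non-negative sectional curvature, by $\Ric=0$, or by positive scalar curvature.
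\end{remark}

\section{Rational cohomology and homotopy groups}\label{cohomology}

We first show that an invariant $9$-form decays when the end of $Y$ is pushed to infinity. The deformation
shrinks the subspaces spanned by short lattice vectors. It is a version of the geodesic action of Borel and Serre
\cite{BS}, and runs opposite to the well-rounded retraction \cite{Ash}.

\begin{lemma}\label{decay}
Let $\psi$ be an invariant $9$-form on $S$. There are a smooth map $F:Y\times[0,\infty)\to Y$ with
$F(\cdot,0)=\mathrm{id}$ and a constant $C$ such that, in the product metric,
\[
|F^*\psi|\leq C(1+t)^4e^{-t}\qquad\text{at all points $(y,t)$ with } y\notin K .
\]
\end{lemma}

\begin{proof}
Let $\varphi_i$ be the smoothing of $\{\delta_i>3\}$. It vanishes where $\delta_i<1$ and equals $1$ where $\delta_i>5$.
For $q\in S$ with $\delta_i(q)>0$, let $p_i(q)$ be the $q$-orthogonal projection of $\R^5$ onto $W_i(q)$. Put
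\[
A(q)=\sum_{i=1}^4\varphi_i(q)\Big(\frac i5\,I-p_i(q)\Big),\qquad F(q,t)=q\cdot e^{tA(q)},
\]
where the $i$-th summand is read as zero if $\delta_i(q)=0$. The matrix $A$ is smooth and traceless, and
$A(q\cdot\gamma)=\gamma^{-1}A(q)\gamma$ for $\gamma\in\Gamma$. So $F$ takes values in $S$ and descends to $Y$.

We compute near a point $q_0\in S$. Choose a basis of $\R^5$ of determinant one whose first $i$ vectors
span $W_i(q_0)$ whenever $\delta_i(q_0)>0$. Near $q_0$ these $W_i$ are constant, and the remaining $\varphi_i$ vanish.
Since $\psi$ and the metric are invariant, we may work in this basis. Write $q=B^\top B$ with $B$ upper
triangular with positive diagonal. Then $Bp_iB^{-1}$ is the standard projection onto the first $i$ coordinates.
Hence $D=BAB^{-1}$ is diagonal. Its entries $D_j$ are fixed linear combinations of the $\varphi_i$, and
$D_{j+1}-D_j=\varphi_j$.

Now $F=(e^{tD}B)^\top(e^{tD}B)$. So $F^*\psi$ is obtained from $\psi$ by replacing the upper triangular matrix
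$u$ in \eqref{theta} by $d(tD)+e^{tD}ue^{-tD}$. This is the substitution
\[
\theta_{jj}\mapsto\theta_{jj}+2\,d(tD_j),\qquad
\theta_{jk}\mapsto e^{-t(\varphi_j+\dots+\varphi_{k-1})}\,\theta_{jk}\quad(j<k).
\]
In each monomial, the at most four diagonal factors now have norm at most a uniform constant times $1+t$, and the other
factors have norm at most one. Outside $K$ some $\varphi_i$ equals $1$. By Lemma~\ref{parity}, each monomial then has a factor of
norm at most $e^{-t}$.
\end{proof}

\begin{prop}\label{five}
$H^5(X_n;\R)\neq0$ for all $n\geq5$.
\end{prop}

\begin{proof}
Otherwise $\omega_n$ has a $GL_n(\Z)$-invariant primitive. Pulling it back by $S\to P_n$, $q\mapsto q\oplus I_{n-5}$,
we get a $4$-form $\eta$ on $Y$ with $d\eta=\omega$. The Hodge dual $\psi=*\omega$ is an invariant, hence closed, $9$-form.
We have $\omega\wedge\psi=|\omega|^2\,d\!\vol$, and $|\omega|$ is a positive constant by Lemma~\ref{nonzero}.

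Take $F$ from Lemma~\ref{decay} and write $F_\tau=F(\cdot,\tau)$. The homotopy formula gives
\[
\psi=F_\tau^*\psi-d\beta_\tau,\qquad \beta_\tau=\int_0^\tau\iota_{\partial_t}F^*\psi\;dt .
\]
By that lemma, on $Y\setminus K$ the forms $\beta_\tau$ are bounded independently of $\tau$, and $F_\tau^*\psi\to0$ uniformly
as $\tau\to\infty$.

Let $U_R\subset Y$ be the open ball of radius $R$ about a fixed point, with $R$ so large that $K\subset U_R$.
Let $\chi$ be the smoothing of $U_{R+1}$. It has compact support and equals $1$ on $U_R$. Applying Stokes' theorem twice gives
\[
|\omega|^2\int_Y\chi\,d\!\vol=-\int_Yd\chi\wedge\eta\wedge\psi
=-\int_Yd\chi\wedge\eta\wedge F_\tau^*\psi-\int_Yd\chi\wedge\omega\wedge\beta_\tau .
\]
Keep $R$ fixed and let $\tau\to\infty$. The first integral on the right tends to zero, because $d\chi$ has compact support
in $Y\setminus U_R$. The second no longer involves $\eta$, and its integrand is bounded independently of $R$ and $\tau$. Therefore
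\[
|\omega|^2\vol(U_R)\leq C'\vol(Y\setminus U_R)
\]
with $C'$ independent of $R$. Since $Y$ has finite volume, this is false for large $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{retract}, $r^*$ is injective on cohomology and $s_*$ is injective on homotopy groups.
So it suffices to prove both assertions for $X_n$. Proposition~\ref{five} and universal coefficients show that
$H_5(X_n;\Q)$ and $H^5(X_n;\Q)$ are non-zero.

The rational Hurewicz theorem \cite{KK} says that if $X$ is simply connected and $\pi_i(X)\otimes\Q=0$ for $1<i<k$, then
$\pi_i(X)\otimes\Q\to H_i(X;\Q)$ is bijective for $1<i<2k-1$ and surjective for $i=2k-1$.
With Lemma~\ref{pi1}, it gives $\pi_i(X_n)\otimes\Q\neq0$ for some $2\leq i\leq5$. This is already the conclusion of
\cite[Theorem 1.1]{TW}.

To see that one can take $i=5$, we use that $H_2(SL_n(\Z);\Z)\cong\Z/2$ for $n\geq5$ \cite[\S\S5, 10]{Mi}. By transfer,
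$\pi_2(X_n)\otimes\Q\cong H_2(GL_n(\Z);\Q)=0$. So the Hurewicz theorem applies with $k=3$, and
$\pi_5(X_n)\otimes\Q$ maps onto $H_5(X_n;\Q)\neq0$.
\end{proof}

It remains to justify Remark~\ref{range}. The known computations quoted for this play no part in the proof above.

\begin{prop}\label{four}
All rational cohomology and homotopy groups of $\MR(T^4)$ in positive degrees vanish.
\end{prop}

\begin{proof}
By Bochner's theorem, a metric with $\Ric\geq0$ on $T^4$ is isometric to a flat torus $\R^4/\Lambda$. So for $M$ a point
the map $s$ of Theorem~\ref{retract} is onto, and $\MR(T^4)$ is homeomorphic to $X_4$. Shapiro's lemma gives
\[
H^*(SL_4(\Z);\Q)\cong H^*(GL_4(\Z);\Q)\oplus H^*(GL_4(\Z);\det).
\]
The left side is $\Q$ in degrees $0$ and $3$ and vanishes otherwise \cite{LS}, while $H^3(GL_4(\Z);\det)\neq0$
\cite[Theorem 1.1]{Ho}. Hence $GL_4(\Z)$ is rationally acyclic, as is also recorded in \cite[Figure 1]{Br}. The same then holds for $X_4$.
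The claim on homotopy groups follows from Lemma~\ref{pi1} and the rational Hurewicz theorem.
\end{proof}

\end{document}
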